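# The route to travelling fronts in strongly coupled arrays of symmetric bistable units: a proof with sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The route *standing → oscillating → travelling* front is proved for the array of Lorenz units coupled through $y$, with the standard parameters and for all sufficiently large couplings. Near $r=119/9$ the front moves on an attracting cylinder, whose phase portrait we determine completely. A supercritical Hopf bifurcation creates a unique cycle, and a gluing bifurcation turns it into two stable travelling fronts with a logarithmic velocity law. The window of oscillations is exponentially narrow, and we obtain its leading asymptotics. A logarithmic factor appears there, and its sign selects the scenario. For the FitzHugh–Nagumo array this factor is absent, and we prove the subcritical route conjectured for that model.

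## 1. Introduction

A chain of bistable elements supports fronts joining its two stable states. If a symmetry exchanges these states, a front can only move by breaking that symmetry. In continuous media this happens through a pitchfork, the nonequilibrium Ising–Bloch bifurcation [1,2].

Pazó and Pérez-Muñuzuri [3] found numerically that an array of Lorenz units behaves differently. The front first oscillates, and it starts to travel after a gluing of cycles. They estimated that the critical coupling diverges at $r\approx13.5$, left the continuum limit open, and conjectured a subcritical version of the route for FitzHugh–Nagumo units.

The closest later work is that of Balmforth, Janaki and Kettapun [4], who described both routes, in these two models, as discrete modifications of the pitchfork. Pazó, Deza and Pérez-Muñuzuri [5] proposed to describe them by a normal form with small periodic terms, taken from [6]; see also [7]. The two scenarios and the type of reduced equation are therefore known, and we claim no priority for the location of the continuum pitchfork. To our knowledge, however, the existing studies rest on simulation, symmetry arguments and formal asymptotics. The obstacle to a proof is that the terms which select the scenario are smaller than any power of the lattice spacing.

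Here both routes are proved for the infinite arrays, with an exact count of the cycles and with the asymptotics of these small terms. The complex-plane estimates follow Lazutkin's method for separatrix splitting [8]. The use of Borel transforms and positivity to show that a Stokes constant is nonzero goes back to [9,10]. For the exponential asymptotics of stationary lattice fronts see [11,12], and for reductions near a drift point in continuous media see [13].

Sections 2 and 3 give the model and the results. Section 4 treats the continuum limit and Sec. 5 the stationary states. The equation on the cylinder is derived in Sec. 6 and analysed in Sec. 7. Section 8 deals with FitzHugh–Nagumo units, and Sec. 9 concludes.

## 2. The system

We consider, in the space $\ell^\infty$ of bounded sequences indexed by $j\in\mathbb Z$,

$$\dot x_j=\sigma(y_j-x_j),\quad \dot y_j=rx_j-x_jz_j-y_j+\tfrac D2(y_{j+1}+y_{j-1}-2y_j),\quad \dot z_j=x_jy_j-bz_j, \tag{1}$$

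with $\sigma=10$ and $b=8/3$. Put $\rho=r-1$ and define the spacing $h$ by

$$\sinh^2h=\rho/D .$$

Unit $j$ is placed at $s=(j+\frac12)h$, and $\Delta_hf(s)=[f(s+h)+f(s-h)-2f(s)]/\sinh^2h$. With $(x,y)=\sqrt{b\rho}\,(X,Y)$ and $z=\rho Z$, the array becomes

$$\dot X=\sigma(Y-X),\quad \dot Y=X-Y+\rho\left[X(1-Z)+\tfrac12\Delta_hY\right],\quad \dot Z=b(XY-Z). \tag{2}$$

Stationary states have the form $(u,u,u^2)$, where

$$\Delta_hu+2u(1-u^2)=0. \tag{3}$$

The continuum front is $\mathbf U=(U,U,U^2)$ with $U=\tanh s$, and we write $w=U'=\operatorname{sech}^2s$. As in [3], the $A$-state is the odd front centred between two units and the $B$-state is the one centred on a unit.

Eliminating $X$ and $Z$ from the eigenvalue problem of a stationary state gives

$$\Delta_h\psi=(\beta u^2-\alpha)\psi, \tag{4}$$

$$\alpha=\frac{2\sigma}{\sigma+\lambda}-\frac2\rho\Big(\lambda+\frac{\lambda}{\sigma+\lambda}\Big),\qquad \beta=\frac{2\sigma}{\sigma+\lambda}+\frac{2b(2\sigma+\lambda)}{(b+\lambda)(\sigma+\lambda)}. \tag{5}$$

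One universal constant is needed. Let $*$ denote convolution on $[0,t]$, and let $g$ be the even power series that solves

$$2\sin^2(t/2)\,g=g*g*g,\qquad g(0)=1. \tag{6}$$

Its coefficients are determined recursively, since that of $t^k$ enters with the factor $1-6/((k+1)(k+2))$, which is nonzero for $k\ge2$. We show in Sec. 5.3 that $g$ continues analytically to $[0,2\pi)$ and that

$$\Theta=\lim_{t\uparrow2\pi}(2\pi-t)^4g(t)$$

exists and is positive. We abbreviate $\Xi=h^{-5}e^{-\pi^2/h}$. The letter $C$ denotes constants independent of $h$, and $\sim$ means that the ratio tends to one.

## 3. Standing, oscillating and travelling regimes

Let $r_\infty=119/9$ and $K=514151/1210000$.

**Theorem 1.** *There are $h_0,\mu_0>0$ such that, for $0<h<h_0$ and $|r-r_\infty|<\mu_0$, the array has a forward invariant surface $\mathcal M$, which is a cylinder modulo lattice translations. Every solution of (2) that starts within a fixed distance of a sampled translate of $\mathbf U$ converges exponentially to a solution on $\mathcal M$. The only equilibria on the cylinder are $A$ and the saddle $B$. There are increasing $C^1$ functions $r_{os}(h)<r_{th}(h)$ with the following properties.*

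1. *For $r\le r_{os}$, $A$ is stable and every orbit on $\mathcal M$ converges to an equilibrium.*
2. *At $r_{os}$, $A$ undergoes a supercritical Hopf bifurcation. For $r_{os}<r<r_{th}$ there is exactly one cycle, an oscillating front.*
3. *At $r_{th}$ there are two homoclinic loops to $B$, which go around the cylinder in opposite senses.*
4. *For $r>r_{th}$ there are exactly two cycles, which are fronts travelling in opposite directions.*

*The cycles are hyperbolic. The cycles, or the pair of loops, attract all of $\mathcal M$ except $A$ and the stable manifold of $B$. As $h\to0$,*

$$r_{os},\ r_{th}=\frac{119}9+\frac{3344}{1701}h^2+O(h^3), \tag{7}$$

$$r_{th}-r_{os}\sim\frac{41800\,\pi^2}{243}\,\Theta\,h^{-5}\ln(1/h)\,e^{-\pi^2/h}. \tag{8}$$

*At $r_{th}$ the eigenvalues $\lambda_s<0<\lambda_u$ of $B$ on $\mathcal M$, and the saddle index $\delta=-\lambda_s/\lambda_u$, satisfy*

$$\lambda_u^2\sim\frac{25\pi^2}{K}\,\Theta\,\Xi,\qquad \delta-1\sim\frac{76}{75}\,\lambda_u\ln(1/h). \tag{9}$$

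*For fixed $r$ slightly above $r_\infty$, the two bifurcations occur at couplings $D_{os}<D_{th}$. As $D\to D_{th}$, the period $T_1$ of the oscillation and the time $T_2$ needed to advance one cell obey*

$$\tfrac12T_1=T_0-\lambda_u^{-1}\ln(D_{th}-D)+o(1),\qquad T_2=T_0-\lambda_u^{-1}\ln(D-D_{th})+o(1), \tag{10}$$

*with the same constant $T_0$.*

By (7), both critical couplings behave like $24.03/(r-119/9)$, where the numerator is $367840/15309$ rounded. For $D=39.63$ this leading-order law gives $r\approx13.83$, to be compared with $r=14$ in [3].

The second result concerns the symmetric FitzHugh–Nagumo array

$$\dot u_j=u_j-u_j^3-v_j+D(u_{j+1}+u_{j-1}-2u_j),\qquad \dot v_j=\epsilon(u_j-a_1v_j), \tag{11}$$

where now $\sinh^2h=(1-1/a_1)/(2D)$.

**Theorem 2.** *Fix $a_1>1$. For large $D$ and $\epsilon$ near $a_1^{-2}$, system (11) has an attracting cylinder as in Theorem 1, and there are thresholds $\epsilon_H<\epsilon_G<\epsilon_{SN}$.*

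1. *There are no cycles for $\epsilon>\epsilon_{SN}$.*
2. *At $\epsilon_{SN}$ a saddle-node creates a stable and an unstable travelling front in each direction. The stable ones persist as $\epsilon$ decreases.*
3. *At $\epsilon_G$ the unstable ones glue into an unstable oscillating front.*
4. *At $\epsilon_H$ this cycle disappears in a subcritical Hopf bifurcation of $A$.*

*The cylinder contains no other cycles. With $L=\frac52\pi^2(a_1-1)a_1^{-2}\,\Theta\,\Xi$,*

$$a_1^{-2}-\epsilon_H\sim L,\qquad a_1^{-2}-\epsilon_G\sim L/3,\qquad a_1^{-2}-\epsilon_{SN}=o(L).$$

## 4. The continuum limit

### 4.1 Eigenvalues of the front

Set $h=0$ and $\mathcal E(\lambda)=\beta-\alpha-\alpha^2$. From (5),

$$\alpha'(0)=-\frac15-\frac{11}{5\rho},\quad \beta'(0)=-\frac{19}{10},\quad \mathcal E(0)=0,\quad \mathcal E'(0)=\frac{11}\rho-\frac9{10}. \tag{12}$$

Thus $\mathcal E'(0)$ vanishes at $r=r_\infty$, where

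$$\mathcal E=-\frac{\lambda^2\,(243\lambda^3+4509\lambda^2-50886\lambda-1028302)}{3025\,(10+\lambda)^2(8+3\lambda)}=K\lambda^2+O(\lambda^3). \tag{13}$$

We claim that at $r_\infty$ the only spectrum in $\operatorname{Re}\lambda\ge0$ is a double eigenvalue at zero.

The Fourier modes of the homogeneous states have the characteristic polynomial

$$\lambda^3+(\sigma+b+1+t)\lambda^2+[b(\sigma+r)+(\sigma+b)t]\lambda+\sigma b(2\rho+t),\qquad t\ge0,$$

which satisfies the Routh–Hurwitz condition. Hence $\beta-\alpha=\kappa^2$ with $\operatorname{Re}\kappa>0$ whenever $\operatorname{Re}\lambda\ge0$.

Equation (4) is now the Pöschl–Teller equation. It has a bounded solution exactly when $\beta=(\kappa+n)(\kappa+n+1)$ for an integer $n\ge0$ [14], that is, when $(2n+1)\kappa+n(n+1)=\alpha$. Since $\operatorname{Re}\alpha\le2$, this forces $n=0$, so that $\mathcal E=0$ and $\operatorname{Re}\alpha>0$.

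The cubic in (13) has exactly one positive root. It exceeds $14$, and $\alpha<0$ there. The other two roots have negative sum and positive product, so their real parts are negative. This proves the claim.

Let $\mathbf e_1=-\mathbf U'$ and $\mathbf e_2$ be a Jordan chain, and let $\mathbf e_1^*,\mathbf e_2^*$ be the dual basis of the adjoint generalized kernel. The adjoint problem also reduces to (4), which $\operatorname{sech}^{\alpha(\lambda)}s$ solves up to $O(\lambda^2)$. Hence the components of these four vectors are combinations of $w$ and $w\ln w$ with coefficients polynomial in $U$. They are holomorphic and decay exponentially in $|\operatorname{Im}s|<\pi/2$.

### 4.2 Direction of the pitchfork

Consider a smooth family of waves depending on $s-ct$, equal to $\mathbf U$ at $c=0$, and put $\nu=11/(10\rho)$. Eliminating $Y$ and $Z$ gives

$$\tfrac12\big(1-\tfrac2{11}\nu c^2\big)X''+X-X^3+c\big(\nu X'-\tfrac1{20}X'''\big)-\tfrac{13}{40}X\big[c(X^2)'+\tfrac38c^2(X^2)''+\tfrac9{64}c^3(X^2)'''\big]=O(c^4). \tag{14}$$

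The Taylor coefficients of $X$ in $c$ are unique up to translation. We may therefore compute them from the ansatz

$$X'=(1-X^2)\big(1+cQ_1(X)+c^2Q_2(X)\big),\qquad \nu=0.09+\nu_2c^2.$$

With $\mathcal NQ=\frac12(1-X^2)Q'-2XQ$, the first two orders are

$$\mathcal NQ_1=-0.19(1-5X^2),\qquad \mathcal NQ_2=\big(0.47175-\tfrac9{550}\big)X-1.25565X^3,$$

where all decimals are exact. Hence $Q_1=-0.38X$ and $Q_2=k_0+k_1X^2$, with $k_0=\frac9{1100}-0.0266$ and $k_1=0.41855$.

Multiplying (14) by $X'/c$ and integrating, we obtain

$$\nu\!\int\! X'^2+\tfrac1{20}\!\int\! X''^2-\tfrac{13}{80}\!\int\! (X^2)'^2+\tfrac{13}{80}\cdot\tfrac9{64}c^2\!\int\! (X^2)''^2=O(c^3).$$

To the order needed, the four integrals are $4/3$ times

$$1+\big(k_0+\tfrac15k_1\big)c^2,\quad \tfrac45+\big(\tfrac{12}5k_0+\tfrac4{35}k_1+0.11552\big)c^2,\quad \tfrac45\big[1+(k_0+\tfrac37k_1)c^2\big],\quad \tfrac{16}7 .$$

Therefore

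$$\nu_2=-0.08k_0+0.032k_1-0.005776-\tfrac{117}{2240}=-0.0431\ldots<0 .$$

The travelling fronts thus bifurcate quadratically into $r>r_\infty$.

## 5. The stationary states

### 5.1 Construction in the complex plane

Fix a large $R$ and let

$$\Omega=\{s:\ \operatorname{Re}s+\operatorname{dist}(\operatorname{Im}s,\tfrac\pi2+\pi\mathbb Z)>Rh\}.$$

Let $d(s)$ be the smaller of $1$ and the distance from $s$ to the poles of $U$. On $\Omega$ we have $d\ge Rh/2$, and $d(s+t)$ is comparable to $\min(1,d(s)+t)$ for $t\ge0$. Put $\|f\|_p=\sup_\Omega d^pe^{2\operatorname{Re}s}|f|$.

For $(\alpha,\beta)$ in a small complex neighbourhood of $(2,6)$, define $\kappa$ and $\ell$, both near $2$, by

$$4\sinh^2(\kappa h/2)=(\beta-\alpha)\sinh^2h,\qquad \ell(\ell+1)=\beta .$$

Let $\psi_0=e^{(\ell-\kappa)s}\operatorname{sech}^\ell s$. Unless $\kappa=\ell=2$, we restrict $\Omega$ to $|\operatorname{Im}s|<\pi/2$. Taylor's formula gives

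$$V_0:=\frac{\Delta_h\psi_0}{\psi_0}=\beta U^2-\alpha+O\Big(e^{-2\operatorname{Re}s}\big(|\kappa-\ell|\,d^{-1}+h^2d^{-4}\big)\Big). \tag{15}$$

The operator

$$Tf(s)=\sinh^2h\sum_{0\le i<j}\frac{(\psi_0^2f)(s+jh)}{\psi_0(s+ih)\,\psi_0(s+(i+1)h)},$$

in which $i$ and $j$ are integers, satisfies $(\Delta_h-V_0)(\psi_0Tf)=\psi_0f$. Since $|\psi_0|$ is comparable to $d^{-\operatorname{Re}\ell}e^{-\operatorname{Re}\kappa\operatorname{Re}s}$, comparison of the sums with integrals yields

$$\|Tf\|_0\le C\|f\|_1,\qquad \|Tf\|_{p-2}\le C\|f\|_p\quad(p=3,4), \tag{16}$$

with $C$ independent of $R$.

Take first $\psi_0=w$. We have exactly $\Delta_hU=-2Uw/(1+w\sinh^2h)$. So $u=U+w\varphi$ solves (3) if

$$\varphi=T\Big[-\frac{2Uw\sinh^2h}{1+w\sinh^2h}+(6U^2-2-V_0)\varphi+6Uw\varphi^2+2w^2\varphi^3\Big].$$

By (16) with $p=3$, this is a contraction with constant $O(R^{-2})$ on a ball $\|\varphi\|_1\le Ch^2$. The solution $u$ is holomorphic, $i\pi$-periodic and real on the real axis. We translate it by $O(h^2)$ so that $u(0)=0$, and increase $R$ by one. Then

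$$\|u-U\|_3\le Ch^2. \tag{17}$$

Near the real axis the sums in $T$ are Riemann sums. Evaluating the corresponding integrals gives, for $\operatorname{Re}s>-\frac12$ and $|\operatorname{Im}s|<\frac12$,

$$u=U+\tfrac13h^2Uw+O(h^3e^{-2\operatorname{Re}s}). \tag{18}$$

Next, the equation $\varphi=1+T[(\beta u^2-\alpha-V_0)\varphi]$ is a contraction in the supremum norm, with constant $O(|\kappa-\ell|+R^{-2})$. It gives the decaying solution $\psi=\psi_0\varphi$ of (4). This solution is holomorphic in $(\alpha,\beta)$ and satisfies $|\psi|\le2|\psi_0|$. At $(2,6)$ it is a constant multiple $1+O(h^2)$ of $u'$.

Let $\chi(s)=u(s)+u(-s)$. The $B$-state is the odd extension of $u(jh)$, $j\ge0$. The $A$-state is the odd extension of $u(s_A+(j+\frac12)h)$, where $s_A=O(\chi(h/2))$ solves $u(s_A+\frac h2)+u(s_A-\frac h2)=0$. For these two states, the Wronskians of the solutions of (4) that decay at the two ends are

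$$E_A=\frac{\psi(s_A+\frac h2)^2-\psi(s_A-\frac h2)^2}h,\qquad E_B=\frac{\psi(0)[\psi(h)-\psi(-h)]}h. \tag{19}$$

As functions of $\lambda$ they vanish at the eigenvalues, and at least doubly if there is a Jordan chain.

As $h\to0$ both converge to the continuum value $2\psi(0)\psi'(0)$. This limit vanishes where $\beta=\alpha+\alpha^2$, and its $\alpha$-derivative at $(2,6)$ is $\int w^2=4/3$. Hence

$$E_A,\,E_B\ \longrightarrow\ -\Big(\tfrac4{15}+O(|\alpha-2|+|\beta-6|)\Big)(\beta-\alpha-\alpha^2). \tag{20}$$

**Proposition 3.** *(a) Uniformly near $(2,6)$, $|E_A-E_B|\le Ch^{4-2\operatorname{Re}\ell}\,\Xi$.*

*(b) At $(2,6)$, $E_A\sim-E_B\sim-\frac{20}3\pi^2\Theta\,\Xi$.*

### 5.2 Exponential smallness

Write $f_\pm(s)=f(s\pm h/2)$ and $\nabla f=f_+-f_-$. Let $n(s)=(\pi/2-|\operatorname{Im}s|)/h$ and $\Sigma_a=\{|\operatorname{Re}s|\le ah,\ n\ge2R\}$. On these sets $d$ is comparable to $hn$.

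**Lemma 4.** *Let $f$ be holomorphic near $\Sigma_1$, with $|f|\le N_1$ where $n\le2R+1$. Suppose that $|\nabla f|\le N_2n^pe^{-2\pi n}$ on $\Sigma_{1/2}$, with $|p|\le4$. Then on $\Sigma_1$*

$$|f(s)-f(0)|\le e^{-2\pi n}\Big(C_RN_1+CN_2\int_R^nt^p\,dt\Big),$$

*where only $C_R$ depends on $R$.*

*Proof.* Let $s\in\Sigma_{1/2}$ with $n\ge2R+1$. We use

$$f'(s)=\frac1{2\pi i}\oint\frac{\pi^2f(t)\,dt}{h^2\sin^2(\pi(t-s)/h)} \tag{21}$$

on the boundary of the rectangle $|\operatorname{Re}(t-s)|\le h/2$, $n(t)\ge2R$. There the kernel is $O(h^{-2}e^{-2\pi|\operatorname{Im}(t-s)|/h})$. It is $h$-periodic, so the two vertical sides combine into an integral of $\nabla f$. Thus $h|f'(s)|$ obeys the stated bound. Integrate from $0$, first horizontally and then vertically. The two hypotheses extend the result to the rest of $\Sigma_1$. ∎

*Proof of Proposition 3(a).* Both $u(s)$ and $-u(-s)$ solve (3). Subtracting, and using (15) and (17), we get

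$$\Delta_h\chi=\big(\Delta_hw/w+O(h^2d^{-4})\big)\chi .$$

The function $J=(\chi_+w_--\chi_-w_+)/h$ is odd, and it satisfies

$$|\nabla J|\le Ch^3d^{-6}|\chi|,\qquad \nabla(\chi/w)=hJ/(w_+w_-).$$

Let $N$ be the least constant with $|\chi|\le Nh^{-1}n^3e^{-2\pi n}$ on $\Sigma_{1/2}$. Where $n\le2R+1$ we have $J=O(h^{-4})$ and $\chi/w=O(h)$. Both functions vanish at $0$.

Lemma 4 with $p=-3$ gives $|J|\le h^{-4}(C_R+CNR^{-2})e^{-2\pi n}$. Applied next to $\chi/w$ with $p=4$, it gives $N\le C_R+CNR^{-2}$. For large $R$ this bounds $N$, and so

$$|\chi|\le Ch^{-1}n^3e^{-2\pi n},\quad |J|\le Ch^{-4}e^{-2\pi n},\quad |\nabla J|\le Ch^{-4}n^{-3}e^{-2\pi n}. \tag{22}$$

In particular $s_A=O(h\Xi)$.

Now put

$$W(s)=h^{-1}\big[\psi(s+\tfrac h2)\psi(-s+\tfrac h2)-\psi(s-\tfrac h2)\psi(-s-\tfrac h2)\big].$$

Then $E_B=W(h/2)$ and $E_A=W(0)+O(h\Xi)$. By (4),

$$\nabla W=h^{-1}\beta\sinh^2h\;\chi(s)\,[u(s)-u(-s)]\,\psi(s)\psi(-s)=O\big(h^{-1-2\operatorname{Re}\ell}\,n^{2-2\operatorname{Re}\ell}e^{-2\pi n}\big).$$

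Also $W=O(h^{-1-2\operatorname{Re}\ell})$ where $n\le2R+1$. The power of $n$ is integrable because $\ell$ is near $2$, and Lemma 4 gives (a). ∎

### 5.3 The constant Θ

*Proof of Proposition 3(b).* Let $s=i\pi/2+hz$. By (17) and Montel's theorem, along a subsequence $hu(s)$ converges on $\operatorname{Re}z+|\operatorname{Im}z|>R$ to a solution $\tilde u=1/z+O(z^{-3})$ of

$$\tilde u(z+1)+\tilde u(z-1)-2\tilde u(z)=2\tilde u(z)^3 .$$

By periodicity, $h\chi\to\chi_0=\tilde u(z)+\tilde u(-z)$. Also $h^4J\to J_0$, where, with unit step,

$$\nabla(z^2\chi_0)=-(z^2-\tfrac14)^2J_0 .$$

The bounds (22) pass to the limit, with $n=-\operatorname{Im}z$. Lemma 4 and its proof remain valid on this half-strip for functions that vanish at infinity, with $f(0)$ replaced by $0$.

The integral of $J_0e^{2\pi iz}$ over a horizontal unit segment at depth $n$ has $n$-derivative $O(n^{-3})$. It therefore equals $\hat J+O(n^{-2})$ for some constant $\hat J$. Apply (21) with the top side at depth $n/2$, where the kernel is $-4\pi^2e^{2\pi i(t-z)}$ up to an exponentially small relative error. After integration,

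$$J_0=\big(\hat J+O(n^{-2})\big)e^{-2\pi iz}. \tag{23}$$

Lemma 4 with $p=2$, applied to $z^2\chi_0-\frac15\hat Jz^5e^{-2\pi iz}$, now gives

$$\chi_0(-in)=\big(\tfrac i5\hat Jn^3+O(n)\big)e^{-2\pi n}. \tag{24}$$

It remains to identify $\hat J$. Let $\hat u(\zeta)$, $\zeta>0$, be the inverse Laplace transform of $\tilde u$. It is real, $\hat u(0)=1$, and $2\sinh^2(\zeta/2)\,\hat u=\hat u*\hat u*\hat u$.

Move the inversion contour to the imaginary axis, indented to the right by a half-circle of radius $2R$. The corresponding integral of $-\tilde u(-z)$, indented to the left, is zero. Subtracting it, we obtain

$$\hat u(\zeta)=\frac1\pi\int_{2R}^\infty\chi_0(-in)\cos(n\zeta)\,dn+\text{an even entire function}.$$

So $\hat u$ is even and holomorphic in $|\operatorname{Im}\zeta|<2\pi$, and $\hat u(it)$ is the solution $g(t)$ of (6). By (24), with $\tau=2\pi-t$,

$$g=\Theta\tau^{-4}+O(\tau^{-2}),\qquad \Theta=\frac{3i\hat J}{5\pi}.$$

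In particular $\hat J$ does not depend on the subsequence.

The function $g$ is positive on $[0,2\pi)$, since at a first zero the right side of (6) would be positive. Equation (6) then gives $g\ge c\tau^{-2}$ near $2\pi$, for some $c>0$. Since $(g*g)(x)\sim x$ at zero, this implies $g*g*g\to\infty$ as $\tau\to0$. By (6) again, $\tau^2g\to\infty$. Therefore $\Theta>0$.

We return to finite $h$. Apply (21) to $J$ at $s=0$ and $s=h/2$, with the horizontal sides at a fixed depth $n_1$. The vertical sides contribute $O(n_1^{-2}\Xi)$. The top side is evaluated by (23), and the bottom side by oddness. Letting $h\to0$ and then $n_1\to\infty$, we find

$$J'(s)=-\tfrac{20}3\pi^2\Theta\,\Xi\,\big(\cos(2\pi s/h)+o(1)\big).$$

Finally, at $(2,6)$ we have $W=(1+O(h^2))(\chi'_+\tilde w_--\chi'_-\tilde w_+)/h$, where $\tilde w=w+O(h^2)$ is the even part of $u'$. Within distance $2h$ of the origin $\chi=O(h\Xi)$, by (22) and the equation for $\chi$. Hence $\chi'=O(\Xi)$ at the points involved, where also $w'=O(h)$. Thus $W=J'+O(h\Xi)$ at $0$ and $h/2$, which proves (b). ∎

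## 6. Reduction to a cylinder

### 6.1 Coordinates for the front

Let $\mu=r-r_\infty$. In this subsection time is rescaled so that the coefficient of $\Delta_h$ in (2) does not depend on $\mu$. For a function $\mathbf f$, let $\mathbf f^q$ be the sequence $\mathbf f((j+\frac12)h-q)$.

Let $\mathbf U_h$ be the profile $(u,u,u^2)$ with $u=U+\frac13h^2Uw$, which solves (3) up to $O(h^4)$. Let $\pi_i\xi=h\sum_j(\mathbf e_i^{*q})_j\cdot\xi_j$. We write the state as $\mathbf U_h^q+v\,\mathbf e_2^q+\xi$ and prescribe the motion of $q$ and $v$ by the first two equations of

$$\dot q=v+\pi_1\xi,\qquad \dot v=\pi_2\xi,\qquad \dot\xi=\mathcal A(q)\xi+\mathbf G(q,v,\xi). \tag{25}$$

The third equation is then equivalent to (2). Here $\mathcal A(q)$ is the lattice linearization at $\mathbf U^q$ and $r_\infty$, minus $\mathbf e_1^q\pi_1+\mathbf e_2^q\pi_2$. The remainder $\mathbf G$ is polynomial in $(v,\xi)$ and holomorphic for $|\operatorname{Im}q|\le3/2$. Its derivatives are bounded uniformly in $h$, and

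$$\|\mathbf G\|\le C\big[h^4+(h^2+|\mu|)(|v|+\|\xi\|)+|v|^2+\|\xi\|^2\big]. \tag{26}$$

**Lemma 5.** *There is $\gamma>0$ such that $\|e^{t\mathcal A(q)}\|\le Ce^{-\gamma t}$ for small $h$ and $|\operatorname{Im}q|\le3/2$.*

*Proof.* The operators are uniformly sectorial, being uniformly bounded perturbations of the discrete heat operator acting on $Y$. By continuation from large $\lambda$, it is enough to bound $\lambda-\mathcal A$ from below on compact subsets of $\operatorname{Re}\lambda\ge0$.

Suppose that $(\lambda-\mathcal A)\xi\to0$ along a sequence with $h\to0$ and $\|\xi\|=1$. Then $\Delta_hY$ is bounded, and $X$ and $Z$ are determined pointwise by $Y$ and $\pi_i\xi$, up to $o(1)$. We centre at a site where $|\xi|\ge\frac12$ and extract a nonzero bounded limit.

If these sites move to infinite distance from the front, the limit is an eigenfunction of a homogeneous state, which Sec. 4.1 excludes. Otherwise it is an eigenfunction of the continuum linearization minus its spectral projection at zero, on a horizontal line in $|\operatorname{Im}s|<\pi/2$. The eigenvalues do not depend on that line, because the decaying solutions continue analytically. The projection has moved the double zero to $-1$, so this case is excluded too. ∎

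We use the Lyapunov–Perron theorem for slowly varying systems [15,16] in the following form. Suppose that Lemma 5 holds, and that $\dot q$, $\mathbf G$ and the first derivatives of $\mathbf G$ are small enough in a tube around $\xi=0$. Then the tube contains a unique invariant graph $\xi=\Gamma(q,v)$ with small Lipschitz constant. It has any prescribed finite smoothness, also in the parameters. It attracts the solutions in the tube at a uniform exponential rate, with asymptotic phase. The constants depend only on those of Lemma 5 and on bounds for the derivatives of the coefficients.

We apply this with smoothness $C^{50}$, after an odd cut-off of $v$ on the right side of (25). The graph inherits the translation and reflection symmetries, and it gives an embedded surface of states of (2). By (18), the $A$- and $B$-states lie in the tube. By symmetry they are equilibria of (25), with $q=0$ and $q=h/2$, so they lie on the graph.

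In the original time and the coordinates $(q,\dot q)$, the flow on the graph is

$$\ddot q+f(q)+m(q)\dot q+m_2(q)\dot q^2+a(q,\dot q)\dot q^3=0. \tag{27}$$

The coefficients are $h$-periodic in $q$, with $f,m_2$ odd and $m$ even. Their derivatives are bounded uniformly in $h$. Consequently each differs from its $q$-average by $O(h^{40})$, together with five derivatives in $(q,\dot q,\mu)$. Let $\bar m(\mu)$ be the average of $m$.

### 6.2 The averaged coefficients

The characteristic polynomials of (27) at the two states are

$$P_A=\lambda^2+m(0)\lambda+f'(0),\qquad P_B=\lambda^2+m(h/2)\lambda+f'(h/2).$$

Their roots are the two small zeros of $E_A$ and of $E_B$, respectively. By (12), (13), (20) and the uniform smoothness,

$$\partial_\mu\bar m\to-\frac{81}{1100K}\qquad(h,\mu\to0), \tag{28}$$

and $\bar m$ has a single zero $\mu_1=o(1)$.

At $\mu_1$ the roots of $P_A$ and $P_B$ are $O(h^{20})$. So is, therefore, the $\lambda$-derivative of $E_B/\psi(0)^2$ at zero. By Green's identity this means

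$$h\sum_j\big[(\beta'(0)u^2-\alpha'(0))\,u'^2\big](|j|h)=O(h^{20}).$$

By (18), the mean of $u^2$ with weight $u'^2$ is $\frac15(1-\frac8{105}h^2)+O(h^3)$. With (12) we obtain

$$\mu_1=\tfrac{3344}{1701}h^2+O(h^3). \tag{29}$$

To find $a$, consider the state of a single unit on the graph as a function of $(q,\dot q,\mu)$. It is uniformly smooth, and the neighbouring units correspond to $q\pm h$. We may therefore pass to subsequential limits in the invariance equation as $h\to0$. The solutions $\dot q=c$ of the limit of (27) then give a smooth family of continuum travelling waves through $\mathbf U$. Section 4.2 and (28) show that $a\to a_0>0$ as $(h,\mu,\dot q)\to0$.

We define $\mathcal M$ by $|\dot q|\le v_1$, with $v_1$ so small that $|a-a_0|+|\dot q\,\partial_{\dot q}a|\le a_0/100$. If $\mu_0$ and $h_0$ are small enough, the flow points strictly inwards on its boundary.

### 6.3 The periodic coefficients

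**Lemma 6.** *At $\mu=\mu_1$, with $\phi=2\pi q/h$,*

$$f=\frac{h\omega^2}{2\pi}\sin\phi,\qquad m=-\omega^2\Lambda\cos\phi, \tag{30}$$

*up to errors $O(h^{-C}e^{-4\pi/h})$ in $C^5$, where*

$$\omega^2\sim\frac{25\pi^2}K\,\Theta\,\Xi,\qquad \Lambda=\frac{19}{25}\ln\frac1h+O(1). \tag{31}$$

Since $4\pi>\pi^2$, the errors are exponentially small relative to $\omega^2$.

*Proof.* The graph need not be analytic, so we first approximate it by an analytic one. Let $t_*=h^{-5/4}$. For complex data with $|\operatorname{Im}q_0|\le5/4$ and $|v_0|\le h^{3/2}$, we solve (25) on $[-t_*,0]$ with

$$q(0)=q_0,\qquad v(0)=v_0,\qquad \xi(-t_*)=0 .$$

Given a path with $\|\xi\|\le C_1h^3$, the first two equations give $|v|\le2h^{3/2}$ and $|q-q_0|\le Ch^{1/4}$. A variation $\delta\xi$ changes $v$ by $O(t_*\|\delta\xi\|)$ and $q$ by $O(t_*^2\|\delta\xi\|)$. Write the third equation by variation of constants with $\mathcal A(q_0)$. By (26) and (29), for large $C_1$ this maps the ball into itself, with Lipschitz constant $O(t_*h^{3/2}+t_*^2h^3)=o(1)$.

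The value $\xi(0)$ of the fixed point is holomorphic in $(q_0,v_0)$ and respects lattice translations. For real data it differs from $\Gamma(q_0,v_0)$ by $O(e^{-ct_*})$, because the graph is attracting. By interpolation the same holds for ten derivatives, with a smaller $c>0$.

Up to such errors, $f$ and $m$ therefore extend to $h$-periodic holomorphic functions of size $O(h^{-C})$ on $|\operatorname{Im}q|\le1$. Their $k$-th Fourier coefficients are $O(h^{-C}e^{-2\pi|k|/h})$. Together with parity and $\bar m=0$, this leaves only the first harmonics, as in (30).

To find their amplitudes, write $E_B=\tilde EP_B$. By (13) and (20), $\tilde E$ converges on a fixed disc to a nonvanishing function, with $\tilde E(0)\to-4K/15$. Since $E_A$ vanishes at the roots of $P_A$, the linear polynomial $P_A-P_B$ interpolates $(E_A-E_B)/\tilde E$ at these roots, which are $O(h^{20})$. By Proposition 3,

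$$\frac{E_A-E_B}{\tilde E}=h^{4-2\ell(\lambda)}\,\Xi\,F(\lambda),\qquad F(0)\to\frac{50\pi^2\Theta}K,$$

with $F$ holomorphic and uniformly bounded on a fixed disc. By Cauchy's estimate, the logarithmic derivative of this quotient at zero is $2\ell'(0)\ln(1/h)+O(1)$, and $\ell'(0)=\beta'(0)/5=-19/50$. On the other hand, (30) gives $P_A-P_B=2\omega^2(1-\Lambda\lambda)$ up to negligible errors. Comparing the two expressions proves (31). ∎

At $\mu_1$, then, $A$ and $B$ are the only equilibria on the cylinder, and $f'(0)>0>f'(h/2)$. The equilibria of (25), and the nonzero values of $E_A$ and $E_B$ at $\lambda=0$, do not depend on $\mu$. Hence both facts hold for all $|\mu|<\mu_0$.

## 7. The Hopf and gluing bifurcations

We remove $m_2$ from (27) by a change of $q$ whose derivative is proportional to $\exp\int_0^qm_2$. It is $O(h^{40})$-close to the identity, and we normalize it to keep the period. For $\mu\ne\mu_1$, the functions $f$ and $m-\bar m$ differ from their values at $\mu_1$ by $O(h^{40}|\bar m|)$.

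We take as parameter $M=\bar m/(\omega^2\Lambda)$, which decreases with $r$. The energy $H=\frac12\dot q^2+\int_0^qf$ satisfies

$$\dot H=-(m+a\dot q^2)\dot q^2 .$$

### 7.1 Away from the transition

If $M\ge2$, then $m>0$ everywhere. The energy decreases and every orbit converges to an equilibrium.

If $M\le-2$, then $m\le-0.49|\bar m|$ and $\int_0^qf=o(|\bar m|)$. The energy increases as long as $H\le|\bar m|/(10a_0)$. Every orbit other than $A$ and the stable manifold of $B$ therefore enters one of two invariant annuli in which $\dot q\neq0$.

In these annuli $\ln|\dot q|$ changes by $o(1)$ over one cell. On a cycle the energy balance gives $a\dot q^2\sim|\bar m|$, so the mean divergence is close to $-2|\bar m|$. All cycles are thus attracting, and each annulus contains exactly one.

### 7.2 Stability of the cycles

For $|M|\le2$ we use the time $\omega t$ and put $\varepsilon=\omega\Lambda$. Equation (27) becomes

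$$\phi''+S(\phi)=-\varepsilon\big[M-k(\phi)+\eta\,\phi'^2\big]\phi',\qquad \eta=\frac{h^2a}{4\pi^2\Lambda}. \tag{32}$$

Here $S=\sin\phi+O(h^{30})$ is odd and $k=\cos\phi+O(h^{30})$ is even. These estimates hold with three derivatives in $(\phi,M)$.

**Lemma 7.** *For small $h$, every cycle of (32) on $\mathcal M$ is hyperbolic and attracting.*

*Proof.* Let $\langle\cdot\rangle$ be the time average over a cycle, and $[\cdot]$ the average with weight $\phi'^2$. The energy balance reads $M=[k]-[\eta\phi'^2]$. Hence the mean divergence is $-\varepsilon(I_1+I_2)$, where

$$I_1=[k]-\langle k\rangle=\frac{\operatorname{Cov}(k,\phi'^2)}{\langle\phi'^2\rangle},\qquad I_2=\big\langle\partial_{\phi'}(\eta\phi'^3)\big\rangle-[\eta\phi'^2].$$

Let $p=|\phi'|$ at $\phi=0$. It suffices to show that $I_1+I_2>0$ along any sequence of cycles with $h\to0$ and $p$ converging in $[0,\infty]$. For bounded $p$ we have $I_2=o(p^2)$. There are four cases.

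- If $p\to0$, the cycle rescaled by $p$ tends to a harmonic oscillation, and $I_1\sim p^2/8$.
- If the limit is finite and different from $0$ and $2$, the cycle tends to a periodic orbit of the pendulum. There $\phi'^2=\text{const}+2\cos\phi$, so $I_1\to2\operatorname{Var}(\cos\phi)/\langle\phi'^2\rangle>0$.
- If $p\to2$, the cycle tends to the separatrix $|\phi'|=2|\cos(\phi/2)|$. Then $\langle k\rangle\to-1$ and $[k]\to1/3$.
- If $p\to\infty$, then $|\phi'|/p\to1$ along the cycle, and $I_2\ge\eta p^2$. This dominates the bounded term $I_1$ when $p\ge h^{-2}$. When $p\le h^{-2}$, we have $\phi'^2=\text{const}+2\cos\phi+o(1)$, so $I_1>0$ as well. ∎

### 7.3 The return map

Start at $\phi=0$ with $\phi'=p>0$, and let $\Pi(p)$ be the value of $|\phi'|$ at the next crossing of $\phi\in2\pi\mathbb Z$. The point $A$ is a focus, and the only equilibrium between two crossings is a saddle. By the Poincaré–Bendixson theorem, $\Pi$ is therefore defined except at the value $p_s$ on the stable separatrix.

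By symmetry, both unstable separatrices arrive with the same speed $p_u$. Setting $\Pi(p_s)=p_u$ makes $\Pi$ continuous and increasing. A fixed point below $p_s$ is an oscillating front. A fixed point above $p_s$ is a pair of travelling fronts.

Integration of the energy balance along the separatrices gives

$$\tfrac12(p_u^2-p_s^2)=-\varepsilon\Big[\int_{-\pi}^{\pi}(M-\cos\phi)\,2\cos\tfrac\phi2\,d\phi+o(1)\Big]=-8\varepsilon\big(M-\tfrac13+o(1)\big), \tag{33}$$

with the error small in $C^1$ with respect to $M$. So $p_u-p_s$ has a single zero $M_{th}=\frac13+o(1)$, and it is simple.

The trace at $A$ vanishes only at $M_{os}=1+o(1)$. For small cycles the energy balance gives $M_{os}-M\sim p^2/8$, so the Hopf bifurcation is supercritical. At $M_{th}$ we have $m(h/2)\sim\frac43\omega^2\Lambda>0$ and $\lambda_u\sim\omega$. This proves (9) and shows that the homoclinic loops attract.

By Lemma 7, every fixed point of $\Pi$ thus attracts from both sides, so there is at most one. At the boundary of $\mathcal M$ we have $\Pi(p)<p$.

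- For $M<M_{os}$, $\Pi(p)>p$ near zero. The fixed point exists and attracts every $p$. It lies above $p_s$ exactly when $p_u>p_s$, that is, when $M<M_{th}$.
- For $M>M_{os}$, $\Pi(p)<p$ near zero. There is no fixed point, since the first one could not attract from below.
- At $M_{os}$ there is none either, since a hyperbolic cycle would persist to larger $M$.

This proves statements 1–4 of Theorem 1. The cycles do connect the two stable states: any limit of their translates is an entire solution that stays near a linearly stable homogeneous state, and so equals it. Formula (7) follows from (29). Formula (8) follows from (28), (31) and $M_{os}-M_{th}\to2/3$.

### 7.4 Dependence on $D$ and velocity of the front

Keep the sampling step $h$ and replace $\Delta_h$ by $e^\theta\Delta_h$. This is the array with spacing $h_\theta$, where $\sinh^2h_\theta=e^{-\theta}\sinh^2h$. After a rescaling of time, $\theta$ is one more uniformly smooth parameter in Sec. 6.1.

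The function $r_{os}(h_\theta)$ solves $m(0)=0$, so its $\theta$-derivatives are uniformly bounded. Interpolating these bounds with (7), we find that its first derivative at $\theta=0$ is $-\frac{3344}{1701}h^2(1+o(1))$.

Now take $M$ and $\theta/(\omega^2\Lambda)$ as the parameters in (32). The second enters only through terms $O(h^{30})$. By (33), $r_{th}(h_\theta)$ therefore has the same derivative up to $O(h^{30})$. Both thresholds are thus increasing $C^1$ functions of $h$. A line of fixed $r$ slightly above $r_\infty$ crosses each of them once and transversally, with $D_{os}<D_{th}$.

Finally, we use the standard estimates for passage near a planar saddle [17]. Since $\delta>1$, we have $\Pi(p)-p_u=o(|p-p_s|)$. The fixed point therefore satisfies $p-p_s\sim p_u-p_s$, which is asymptotically a nonzero multiple of $D-D_{th}$. The return time is

$$-\lambda_u^{-1}\ln|p-p_s|+\text{const}+o(1).$$

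The constant is the same on both sides, by the reflection symmetry about $B$. One return is half an oscillation, or an advance of one cell. This gives (10) and completes the proof of Theorem 1. ∎

## 8. FitzHugh–Nagumo units

We now prove Theorem 2, giving the steps that change. Put $\rho=1-1/a_1$, $\sigma=\epsilon a_1$ and $\mu=1/a_1-\sigma$. With $u=\sqrt\rho\,Y$ and $v=\sqrt\rho\,X/a_1$, system (11) reads

$$\dot X=\sigma(Y-X),\qquad \dot Y=(Y-X)/a_1+\rho\big(Y-Y^3+\tfrac12\Delta_hY\big).$$

The stationary equation is again (3). The eigenvalue problem is (4), with

$$\beta=6,\qquad \alpha=2-\frac2\rho\,\frac{\lambda(\lambda-\mu)}{\lambda+\sigma}.$$

**Continuum limit.** At $\mu=0$ the spectrum solves $\lambda^2+t(\lambda+\sigma)=0$, where $t$ runs over the spectrum of $\frac\rho2(-\partial_s^2+6U^2-2)$. This operator is nonnegative and has a simple isolated zero eigenvalue. So the spectral claim of Sec. 4.1 holds.

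Multiplying the travelling wave equation by $Y'$ and integrating gives

$$a_1\sigma\int Y'^2=\int Y'^2-\frac{c^2}{\sigma^2}\int Y''^2+O(c^3).$$

The pitchfork therefore opens into $\mu>0$. Section 6 applies, with $\partial_\mu\bar m\to-1$, $\mu_1=O(h^{20})$ and $a_0>0$.

**Periodic coefficients.** By (20) and Proposition 3(b), $E_A$ and $E_B$ vanish at $\alpha=2+2t_A/\rho$ and $\alpha=2+2t_B/\rho$, where

$$t_A\sim-t_B\sim\tfrac52\pi^2\rho\,\Theta\,\Xi=a_1L .$$

Hence, exactly,

$$P_{A,B}=\lambda^2+(t_{A,B}-\mu)\lambda+\sigma t_{A,B}.$$

It follows that (30) holds with $\omega^2\sim L$ and $\Lambda\to-a_1$. We define $M$, $\varepsilon$ and $\eta$ with $|\Lambda|$ in place of $\Lambda$. For $|M|\le2$ we then have $\epsilon-a_1^{-2}=(M+o(1))L$.

Section 7.1 is unchanged. In (32), however, $k=-\cos\phi+O(h^{30})$. Thus the Hopf bifurcation occurs at $M_H=-1+o(1)$ and is subcritical. The gluing occurs at $M_G=-\frac13+o(1)$, with $\delta<1$.

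**Counting the cycles.** Fix a large $p_1$. The first three cases of Lemma 7 now give the opposite sign, so every fixed point in $(0,p_1]$ is repelling. There is at most one such point, and it exists exactly when $M>M_H$ and $\Pi(p_1)\ge p_1$. It is an oscillation when $M<M_G$. For $p\ge C/h$, with $C$ large, the friction in (32) is positive and there is no cycle.

For $p_1\le p\le C/h$, put $E=p^2/2-1$. Let $\eta_0$ be the average of $\eta$ at $\dot q=0$ and $M=0$, which is of order $h^2$. Divide the change of energy over one turn by $-\varepsilon\oint\phi'\,d\phi$. Up to $O(h^{20})$ in $C^2$, the result is

$$M+(1+2\eta_0)[\cos\phi]+2\eta_0E,\qquad [\cos\phi]=\frac{\oint\cos\phi\,\sqrt{E+\cos\phi}\,d\phi}{\oint\sqrt{E+\cos\phi}\,d\phi}=\frac1{4E}+O(E^{-3}).$$

Its second derivative in $E$ is at least a constant times $E^{-3}$, hence at least a constant times $h^6$, which dominates the error. The fixed points in this range therefore form a strictly concave graph $M(E)$. It starts above $M_G$, has a nondegenerate maximum $M_{SN}\sim-\sqrt{2\eta_0}=o(1)$, and then falls to $-2$. The rising branch is unstable and the falling branch is stable. This proves Theorem 2. ∎

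## 9. Conclusions

At strong coupling, the fronts of both arrays obey a pendulum equation whose force and periodic friction are exponentially small. We have computed both terms to leading order. The sign of their ratio $\Lambda$ determines the route to propagation.

For Lorenz units, the order $\ell$ of the complex singularity of the eigenfunction depends on the eigenvalue. This produces the large positive term $-\frac25\beta'(0)\ln(1/h)$ in $\Lambda$, and with it stable oscillations and a transition without hysteresis. For FitzHugh–Nagumo units $\beta$ is constant and $\Lambda$ is negative, so standing and travelling fronts coexist.

The results are asymptotic, and we give no explicit value of $h_0$. They do not cover the saddle-focus and chaotic regimes observed in [3] at moderate coupling.
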